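\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\SSS}{\mathfrak{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\sft}{\mathsf{t}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\cost}{\operatorname{cost}}

\begin{document}

\title{Permutons and Airy Sheets from $q$-Demazure Products}
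\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Defant determined the permuton limit and the one-point fluctuations of the Demazure product of a random pipe dream in an order-convex shape. We extend both results beyond order-convex shapes and to the $q$-Demazure product for every $q\in[0,1)$. The permuton limit exists for every bounded open region and every continuous positive profile of crossing probabilities, and it is given by a variational formula. For order-convex shapes, we upgrade the Tracy--Widom law to convergence of the height function to the Airy sheet, truncated along the singular curves of the permuton. This gives a rigorous description of the stripes seen in simulations. For finite unions of order-convex shapes, the fluctuations at a nondegenerate point are a min-plus composition of independent Airy sheets.

The proofs rest on two estimates in the Hecke algebra, each with logarithmic error in the height function. The $q$-Demazure product of any two permutations is close to their Demazure product, and deleting the letters outside a parabolic subgroup truncates the height function.
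\end{abstract}

\maketitle

\section{Introduction}

\subsection{Permutons}
A \emph{permuton} is a probability measure $\mu$ on $[0,1]^2$ both of whose marginals are Lebesgue measure. It is determined by its \emph{height function} $\bH_\mu(x,y)=\mu([x,1]\times[0,y])$. For $u\in\SSS_n$, let $\pi_u$ be the permuton that spreads mass $1/n$ uniformly over each square $[\frac{i-1}n,\frac in]\times[\frac{u(i)-1}n,\frac{u(i)}n]$. We mostly use the integer-valued function
\[H_u(i,j)=\#\{k>i:u(k)\le j\}=n\bH_{\pi_u}(i/n,j/n).\]
Height functions are $1$-Lipschitz in each variable, and a pointwise limit of height functions is a height function. Weak convergence of permutons amounts to uniform convergence of height functions \cite{HKMRS}.

\subsection{The $q$-Demazure Product}
Fix $q\in[0,1)$ throughout. To \emph{apply the letter} $i$ to a permutation, look at the entries in positions $i$ and $i+1$. Swap them if they are increasing, and swap them with probability $q$ if they are decreasing. The \emph{$q$-Demazure product} of a word is the random permutation obtained by applying its letters, in order, to the identity. We write $u\star_q v$ for the result of applying a reduced word for $v$ to $u$. When $q=0$, this is the Demazure product $u\star v$.

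\subsection{Shapes and Random Subwords}
Order $\RR^2$ coordinatewise, and let $\ct(a,b)=a-b$ be the \emph{content} of a point. A \emph{box} is a unit lattice square; it inherits its content and its place in the order from its lower-left corner. A \emph{shape} $\sS$ is a finite set of boxes. Listing the contents along a linear extension gives a word $\bw(\sS)$, well defined up to commutations. We keep each letter independently with probability $p$ and write $\Delta_p(\sS)$ for the $q$-Demazure product of the resulting subword. Equivalently, the kept letters are the crosses of a random pipe dream in $\sS$.

Let $P_0,\dots,P_n$ and $Q_0,\dots,Q_n$ be lattice paths with east and south steps such that $\ct(P_i)=\ct(Q_i)=i$ and $P_i\le Q_i$. The boxes between them with contents in $[n-1]$ form an \emph{order-convex} shape.

For $q=0$, Morales, Panova, Petrov, and Yeliussizov \cite{MPPY} found the permuton limit of $\Delta_p(\sS)$ for staircase shapes, together with one-point Tracy--Widom fluctuations. Defant \cite[Theorems~1.1 and~1.2]{Def} extended both results to order-convex shapes. He also explained how to obtain the permuton limit for finite unions of such shapes. He asked for the fluctuations in that setting and for an explanation of the stripes in plots of $\Delta_p(\sS)$. For $q>0$, Tikhonov \cite{Tik} recently proved the permuton limit for staircases that was conjectured in \cite{MPPY}. The question from \cite{MPPY} of which law governs the fluctuations when $q>0$ appears to have remained open.

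Our results are phrased in terms of one function. For $p\in[0,1]$, put
\[z=\frac{1-p}{1-qp},\qquad \cC_p=\{(a,b):a,b>0,\ za<b,\ zb<a\},\]
and define
\[g_p(a,b)=\begin{cases}\dfrac{(\sqrt b-\sqrt{za})^2}{1-z}&\text{if }(a,b)\in\cC_p;\\[2mm] (b-a)^+&\text{otherwise.}\end{cases}\]
In particular, $g_0(a,b)=(b-a)^+$. The function $g_p$ is the limit shape of the stochastic six-vertex model \cite{BCG,Sep}.

\subsection{Arbitrary Shapes}
Let $\DD$ be any bounded open subset of the strip $\{0<a-b<1\}$. Let $p\colon\DD\to(0,1]$ be continuous, and set $p=0$ outside $\DD$. An \emph{up-right path} is a Lipschitz curve $\Gamma$ with nondecreasing coordinates. Its cost is
\[\cost(\Gamma)=\int g_{p(\Gamma(t))}(\Gamma'(t))\,dt.\]
Choose $L$ with $\DD\subseteq[2-L,L-2]^2$. Let $\mathsf h(x,y)$ be the least cost of an up-right path from $(y-L,-L)$ to $(x+L,L)$.

\begin{theorem}\label{thm:general}
Let $\sS_n$ be shapes such that $\frac1n\sS_n\subseteq\DD$ and every compact subset of $\DD$ is covered by $\frac1n\sS_n$ for all large $n$. Keep the letter of the box with center $Z$ with probability $p(Z/n)$, and let $u_n\in\SSS_n$ be the $q$-Demazure product of the resulting subword of $\bw(\sS_n)$. Then $\mathsf h$ is the height function of a permuton $\zeta$. For each $\epsilon>0$, there is $c>0$ such that
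\[\PP\big(\|\bH_{\pi_{u_n}}-\mathsf h\|_\infty>\epsilon\big)\le e^{-cn}\]
for all large $n$. In particular, $\pi_{u_n}\to\zeta$ almost surely. If the subword is instead applied to permutations whose permutons converge to $\mu$, then the almost sure limit has height function $\min_{\gamma\in[0,1]}(\bH_\mu(\gamma,y)+\mathsf h(x,\gamma))$.
\end{theorem}

No regularity of $\partial\DD$ is assumed, so $\DD$ can have slits or infinitely many holes. Some condition beyond convergence in area is needed, because deleting all boxes of a single content can change the limit. The permuton depends on $p$ and $q$ only through $z$, as Tikhonov found for staircases. The last statement is a version of Defant's bubble-sort theorem \cite[Theorem~1.4]{Def} for these more general words.

Variational formulas of this type are known for last passage percolation and the TASEP in inhomogeneous media \cite{RT,BGS}, and for $q=0$ our model is a passage percolation model. For $q>0$, it has no such description, and inserting a letter can lower the height function. Aggarwal \cite{Agg20} proved the hydrodynamic limit of the stochastic six-vertex model with constant weights. Our proof of Theorem~\ref{thm:general} uses none of these results.

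\subsection{Fluctuations}
Now let $p$ be constant. For a nondecreasing $1$-Lipschitz function $\varphi\colon[0,1]\to\RR$, let $C_\varphi(t)=(\varphi(t),\varphi(t)-t)$. Fix two such functions $\varphi\le\psi$. Consider order-convex shapes $\sS_n$ whose boundary paths satisfy $P_{\lfloor nt\rfloor}/n\to C_\varphi(t)$ and $Q_{\lfloor nt\rfloor}/n\to C_\psi(t)$ for all $t$. Put
\[u_n=\Delta_p(\sS_n),\qquad G_n(i,j)=g_p(Q_i-P_j).\]

Let $\cS$ be the parabolic Airy sheet of Dauvergne, Ortmann, and Vir\'ag \cite{DOV}, and let $\cA(s,t)=\cS(s,t)+(s-t)^2$. Each $\cA(s,t)$ has the Tracy--Widom GUE distribution. For $0<p<1$ and $(a,b)\in\cC_p$, write $\Omega=(\sqrt b-\sqrt{za})(\sqrt a-\sqrt{zb})$ and define
\begin{equation}\label{eq:constants}
\sigma=\frac{z^{1/6}\,\Omega^{2/3}}{(1-z)(ab)^{1/6}},\qquad \kappa=\frac{2(ab)^{2/3}\,\Omega^{1/3}}{z^{1/6}},\qquad \xi(a',b')=\frac{ab'-ba'}{\kappa}.
\end{equation}
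The linear form $\xi$ measures displacement transversal to $(a,b)$.

\begin{theorem}\label{thm:Airy}
\textup{(a)} Let $p\in(0,1]$. With probability at least $1-n^{-2}$ for large $n$, we have
\[H_{u_n}(i,j)=\min\{j,\,n-i,\,G_n(i,j)\}+O(n^{1/3}\log^2n)\qquad\text{for all }0\le i,j\le n.\]
Hence $\pi_{u_n}$ converges almost surely to the permuton with height function \[\min\{y,\,1-x,\,g_p(C_\psi(x)-C_\varphi(y))\}.\]

\textup{(b)} Let $p\in(0,1)$ and $x,y\in(0,1)$, and suppose $(a,b)=C_\psi(x)-C_\varphi(y)$ lies in $\cC_p$. Assume that $P_{\lfloor ny\rfloor}-nC_\varphi(y)$ and $Q_{\lfloor nx\rfloor}-nC_\psi(x)$ are $O(n^{2/3})$. Put
\[\sfs_j=n^{-2/3}\xi(P_j-nC_\varphi(y)),\qquad \sft_i=n^{-2/3}\xi(Q_i-nC_\psi(x)).\]
There are random continuous functions $\cA_n$ on $\RR^2$, converging in distribution to $\cA$ uniformly on compact sets, such that with probability tending to $1$,
\[H_{u_n}(i,j)=\min\big\{j,\ n-i,\ G_n(i,j)-\sigma n^{1/3}\cA_n(\sfs_j,\sft_i)\big\}+O(\log n)\qquad\text{for all }0\le i,j\le n.\]
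\end{theorem}

Suppose $g_p(a,b)<\min\{y,1-x\}$. Then part (b) says that $(G_n-H_{u_n})/(\sigma n^{1/3})$ converges to $\cA$ in a window of side $n^{2/3}$ around $(nx,ny)$. Thus the one-point law is Tracy--Widom GUE for every $q<1$, which answers the question from \cite{MPPY}. Part (b) also covers the singular curves $g_p(a,b)=\min\{y,1-x\}$, where the sheet is truncated. For $q=0$, the function $g_p$ on $\cC_p$ and the constant $\sigma$ agree with those in \cite{Def}. We center at $G_n$ because it can differ from its limiting form by much more than $n^{1/3}$.

Part (b) relies on the theorem of Aggarwal, Corwin, and Hegde \cite{ACH} that the colored stochastic six-vertex model between two vertical lines converges to the Airy sheet. Our contribution is to handle the two reflecting walls and arbitrary boundary paths.

The mixed derivative $\nu=\partial_s\partial_t\cS$ is a positive random measure, called the \emph{shock measure} \cite{DV}. Its mean is twice Lebesgue measure. It describes the plot of $u_n$ itself.

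\begin{corollary}\label{cor:stripes}
In Theorem~\ref{thm:Airy}(b), assume $g_p(a,b)<\min\{y,1-x\}$. Then
\[\nu_n=\frac1{\sigma n^{1/3}}\sum_{i=1}^n\delta_{(\sfs_{u_n(i)},\,\sft_i)}\]
converges vaguely in distribution to $\nu$. Moreover, for all $\epsilon,R>0$, there is $K$ such that the following holds with probability at least $1-\epsilon$ for large $n$. All but $\epsilon n^{1/3}$ of the indices $i$ with $|\sfs_{u_n(i)}|\le1$ and $|\sft_i|\le R$ lie in a union of $K$ intervals of total length at most $\epsilon n^{2/3}$. The same is true with positions and values exchanged.
\end{corollary}

In other words, almost all points in a window of side $n^{2/3}$ lie in boundedly many thin vertical stripes, and also in boundedly many thin horizontal stripes.

We turn to shapes that are not order-convex. Take pairs $\varphi_k\le\psi_k$ as above for $1\le k\le r$. Take order-convex shapes $\sS_{n,k}$ whose boundary paths stay within bounded distance of $nC_{\varphi_k}$ and $nC_{\psi_k}$. Let $u_n$ be the $q$-Demazure product of a random subword of $\bw(\sS_{n,1})\cdots\bw(\sS_{n,r})$, with $p\in(0,1)$. This includes the unions considered in \cite[Section~4.5]{Def}. For $\gamma\in[0,1]^{r-1}$, set $\gamma_0=y$ and $\gamma_r=x$, and let
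\[\bv_k(\gamma)=C_{\psi_k}(\gamma_k)-C_{\varphi_k}(\gamma_{k-1}),\qquad F(\gamma)=\sum_{k=1}^rg_p(\bv_k(\gamma)).\]

\begin{theorem}\label{thm:union}
\textup{(a)} With probability at least $1-n^{-2}$ for large $n$, we have
\[H_{u_n}(\lfloor nx\rfloor,\lfloor ny\rfloor)=n\min\{y,1-x,\min F\}+O(n^{1/3}\log^2n)\qquad\text{for all }x,y\in[0,1].\]

\textup{(b)} Fix $(x,y)$. Suppose that $F(\gamma^*)<\min\{y,1-x\}$ and that $F(\gamma)\ge F(\gamma^*)+c|\gamma-\gamma^*|^2$ for some $c>0$ and all $\gamma$. Let $\mathcal K=\{k:\bv_k(\gamma^*)\in\cC_p\}$. For $k\in\mathcal K$, define $\sigma_k$ and $\xi_k$ by \eqref{eq:constants} at $\bv_k(\gamma^*)$, and put
\[\alpha_k(\gamma)=\xi_k\big(C_{\varphi_k}(\gamma_{k-1})-C_{\varphi_k}(\gamma_{k-1}^*)\big),\qquad\beta_k(\gamma)=\xi_k\big(C_{\psi_k}(\gamma_k)-C_{\psi_k}(\gamma^*_k)\big).\]
Let $\cA^{(k)}$ be independent copies of $\cA$. Then the L\'evy--Prokhorov distance between the laws of $n^{-1/3}\big(H_{u_n}(\lfloor nx\rfloor,\lfloor ny\rfloor)-nF(\gamma^*)\big)$ and
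\[V_n=\min_\gamma\Big\{n^{2/3}\big(F(\gamma)-F(\gamma^*)\big)-\sum_{k\in\mathcal K}\sigma_k\,\cA^{(k)}\big(n^{1/3}\alpha_k(\gamma),n^{1/3}\beta_k(\gamma)\big)\Big\}\]
tends to $0$. If $F$, $\alpha_k$, and $\beta_k$ are $C^2$ near $\gamma^*$, then $V_n$ converges to
\[\min_{h\in\RR^{r-1}}\Big\{\tfrac12h^{\mathsf T}\nabla^2F(\gamma^*)h-\sum_{k\in\mathcal K}\sigma_k\,\cA^{(k)}\big(\nabla\alpha_k(\gamma^*)\cdot h,\nabla\beta_k(\gamma^*)\cdot h\big)\Big\}.\]
\end{theorem}

The first formulation in (b) allows the optimal path to pass through corners of the shape.

\subsection{Two Estimates in the Hecke Algebra}
Tiskin \cite{Tis} and, independently, Chan and Pflueger \cite{CP,Pfl} showed that
\begin{equation}\label{eq:tropical}
H_{u\star v}(i,j)=\min_{0\le\gamma\le n}\big(H_u(\gamma,j)+H_v(i,\gamma)\big)\qquad(u,v\in\SSS_n).
\end{equation}
Our main tool is that this identity survives the $q$-deformation up to a logarithmic error.

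\begin{theorem}\label{thm:tropical}
Let $u,v\in\SSS_n$ and $w=u\star_qv$. Then $H_w\le H_{u\star v}$, and for all $M>0$,
\[\PP\big(H_w(i,j)\le H_{u\star v}(i,j)-M\text{ for some }i,j\big)\le(n+1)^3q^M.\]
\end{theorem}

The second estimate removes the walls. In it, letters may be arbitrary integers, and permutations act on $\ZZ$.

\begin{theorem}\label{thm:walls}
Let $N\ge n$, and consider a word of length at most $N$ with letters in $(-N,n+N)$. Let $\widetilde u$ be its $q$-Demazure product, and let $u\in\SSS_n$ be the $q$-Demazure product of the subword formed by its letters in $[n-1]$. For every integer $M\ge1$, there is a coupling in which, with probability at least $1-100N^3q^M$,
\[\big|H_u(i,j)-\min\{j,\,n-i,\,H_{\widetilde u}(i,j)\}\big|\le2M\qquad\text{for all }0\le i,j\le n.\]
\end{theorem}

Both theorems hold for all permutations and words, with no assumption of homogeneity. An asymptotic min-plus formula for the homogeneous six-vertex model was obtained by other means in \cite{ACH2}. Bufetov and Nejjar \cite{BN} used the Hecke algebra to compare the exclusion process on a segment with that on $\ZZ$.

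\subsection{Outline}
Section~\ref{sec:prelim} sets up notation. Section~\ref{sec:Hecke} proves Theorems~\ref{thm:tropical} and~\ref{thm:walls}. Section~\ref{sec:rect} derives uniform estimates for rectangles. Section~\ref{sec:general} proves Theorem~\ref{thm:general}, and Section~\ref{sec:fluct} proves the results on fluctuations. Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

We view permutations as bijections of $\ZZ$ that move finitely many integers, so $H_u$ is defined on $\ZZ^2$. We have $H_u(i-1,j)-H_u(i,j)=\mathbf 1_{u(i)\le j}$ and $H_u(i,j)\ge H_{\mathrm{id}}(i,j)=(j-i)^+$. For $i\le i'$ and $j\le j'$,
\begin{equation}\label{eq:quad}
H_u(i,j')+H_u(i',j)-H_u(i,j)-H_u(i',j')=\#\{k\in(i,i']:u(k)\in(j,j']\}\ge0.
\end{equation}

Identify the law of a random permutation $w$ with $\EE[T_w]$ in the Hecke algebra with quadratic relation $T_{s_i}^2=(1-q)T_{s_i}+q$, as in \cite{Buf}. Applying the letter $i$ is right multiplication by $T_{s_i}$, and $u\star_qv$ has law $T_uT_v$. Associativity gives the following fact, which we use constantly. \emph{If a word has $q$-Demazure product $v$, then applying it to an independent permutation $u$ gives the law of $u\star_qv$.} Since $T_w\mapsto T_{w^{-1}}$ is an anti-automorphism, reversing a word inverts its product in law.

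We realize a letter $i$ that is kept with probability $p$ as a random \emph{move}. With probabilities $1-p$, $pq$, and $p(1-q)$, the move does nothing, swaps positions $i$ and $i+1$, or sorts them into decreasing order. Given a threshold $j$, call an entry \emph{small} if it is at most $j$ and \emph{large} otherwise. The positions of the small entries after a move are determined by the move and their positions before it.

Fix a shape, an initial permutation, and a threshold $j$. Boxes outside the shape do nothing. For $Z\in\ZZ^2$, let
\[\eta(Z)=H_w(\ct(Z),j),\]
where $w$ results from the moves in the boxes southwest of $Z$. We get the same value from all boxes southwest of any down-right lattice path through $Z$, because the extra boxes can be applied last and have contents different from $\ct(Z)$. Consequently:
\begin{itemize}
\item $\eta$ increases by $0$ or $1$ along a north step and decreases by $0$ or $1$ along an east step;
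\item $\eta$ takes equal values at the southwest and northeast corners of a box outside the shape.
\end{itemize}
Call an edge \emph{occupied} if $\eta$ changes along it. The occupied edges of a down-right path record the positions of the small entries. This is the stochastic six-vertex model.

A \emph{skew shape} is the set of boxes between two down-right paths with common endpoints. We write $P_j$ and $Q_i$ for the vertices of contents $j$ and $i$ on its southwest and northeast paths. Place independent moves with parameter $p$ in all boxes of the plane. For $P\le Q$, let $X(P,Q)=H_w(\ct(Q),\ct(P))$, where $w$ is the product of the rectangle with corners $P$ and $Q$. For other pairs, let $X(P,Q)=g_0(Q-P)$. If $v$ is the product of any skew shape, then
\begin{equation}\label{eq:local}
H_v(i,j)=X(P_j,Q_i).
\end{equation}
Indeed, only boxes southwest of $Q_i$ matter. Among these, the ones that are not northeast of $P_j$ can be applied first, and they do not change the positions of the small entries because their contents differ from $j$.

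Write $X(a,b)=X((0,0),(a,b))$ for $a,b\ge0$. This is nondecreasing in $b$ and lies in $[(b-a)^+,b]$. Reflecting the letters shows that
\begin{equation}\label{eq:reflect}
X(a,b)-b\overset{d}{=}X(b,a)-a.
\end{equation}
Reflecting and reversing them gives a second symmetry. If $Z\mapsto\bar Z$ is the half-turn of a rectangle, then
\begin{equation}\label{eq:rotate}
\big(X(P_j,Q_i)\big)_{i,j}\overset{d}{=}\big(X(\bar Q_i,\bar P_j)\big)_{i,j}.
\end{equation}
This follows from $H_{\omega w^{-1}\omega}(d-j,d-i)=H_w(i,j)$, where $\omega(k)=d+1-k$.

\section{$q$-Demazure Products and Min-Plus Products}\label{sec:Hecke}

\subsection{The Product of Two Permutations}
Let $q>0$ and fix a threshold $j$. Define a row vector $\mathbf d_u$ by
\[\mathbf d_u(k)=q^{H_u(k,j)}-q^{H_u(k-1,j)}=(1-q)\,q^{H_u(k,j)}\,\mathbf 1_{u(k)\le j}.\]
If $u'$ is obtained from $u$ by applying the letter $i$, then only coordinates $i$ and $i+1$ change, and
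\begin{equation}\label{eq:dual}
\EE\,\mathbf d_{u'}(i)=q\,\mathbf d_u(i+1),\qquad \EE\,\mathbf d_{u'}(i+1)=\mathbf d_u(i)+(1-q)\,\mathbf d_u(i+1).
\end{equation}
To check this, divide these two coordinates by $(1-q)q^{H_u(i+1,j)}$. Two large entries give $(0,0)$, and two small entries give $(q,1)$; both pairs stay fixed. A small entry followed by a large one gives $(1,0)$, which becomes $(0,1)$. A large entry followed by a small one gives $(0,1)$, which becomes $(q,1-q)$ on average. Equation~\eqref{eq:dual} is the one-particle duality familiar from the exclusion process \cite{Sch}, or the Burau representation.

\begin{proposition}\label{prop:local}
Let $u$ be any permutation, let $v$ fix all integers outside $(\alpha,\beta]$, and let $w=u\star_qv$. For $\alpha\le i\le\beta$ and $j\in\ZZ$, put $U=\min_{\alpha\le\gamma\le\beta}(H_u(\gamma,j)+H_v(i,\gamma))$. Then $H_w(i,j)\le U$, and
\[\PP\big(H_w(i,j)\le U-M\big)\le(\beta-\alpha+1)q^M\qquad(M>0).\]
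\end{proposition}

\begin{proof}
We prove $H_w(i,j)\le H_u(\gamma,j)+H_v(i,\gamma)$ for all $i$ and $\gamma$ by induction along a reduced word for $v$. For $v=\mathrm{id}$, it says $H_u(i,j)\le H_u(\gamma,j)+(\gamma-i)^+$, which is clear. Appending a letter $k$ changes only the values with $i=k$. The new $v$ has a descent at $k$, so
\[H_v(k,\gamma)=\min\{H_v(k-1,\gamma),\,H_v(k+1,\gamma)+1\}.\]
Every permutation $w$ satisfies $H_w(k,j)\le\min\{H_w(k-1,j),H_w(k+1,j)+1\}$. This completes the induction.

Now let $q>0$. Iterating \eqref{eq:dual} gives $\EE\,\mathbf d_w=\mathbf d_uB$ on $(\alpha,\beta]$, where $B$ is a nonnegative matrix that does not depend on $u$ or $j$. Put $c(\gamma)=\sum_{\alpha<k\le i}B(\gamma,k)\ge0$. Summing the increments gives
\begin{equation}\label{eq:moment}
\EE\,q^{H_w(i,j)}=q^{H_u(\alpha,j)}+\sum_{\alpha<\gamma\le\beta}\mathbf d_u(\gamma)\,c(\gamma).
\end{equation}
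Apply \eqref{eq:moment} with $u=\mathrm{id}$ and threshold $\gamma$. Then $w=v$, and keeping one term shows that $(1-q)c(\gamma)\le q^{H_v(i,\gamma)}$. Substitute this bound into \eqref{eq:moment} for general $u$. Since $H_v(i,\alpha)=0$, we obtain
\[\EE\,q^{H_w(i,j)}\le\sum_{\gamma=\alpha}^\beta q^{H_u(\gamma,j)+H_v(i,\gamma)}\le(\beta-\alpha+1)q^U.\]
Markov's inequality finishes the proof for $q>0$. The law of $w$ is polynomial in $q$, so the case $q=0$ follows by continuity.
\end{proof}

Theorem~\ref{thm:tropical} follows from \eqref{eq:tropical} and a union bound. We will also use the following restatement.

\begin{corollary}\label{cor:coupling}
Consider a skew shape whose paths have $m$ edges each, with arbitrary probabilities in its boxes, and let $v$ be its product. Prescribe $\eta$ on the southwest path, independently of $v$. The resulting values of $\eta$ on the northeast path can be coupled with $v$ so that
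\[\eta(Q_i)\le\min_j\big(\eta(P_j)+H_v(i,j)\big)\]
for all $i$, and the two sides differ by less than $M$ for all $i$ with probability at least $1-(m+1)^2q^M$.
\end{corollary}

\begin{proof}
Choose a permutation $u$ and a threshold that realize the prescribed occupied edges. Generate the output as $u\star_qv$, and apply Proposition~\ref{prop:local}.
\end{proof}

\subsection{Removing the Walls}
The idea is to place a buffer of large entries at the left wall and a buffer of small entries at the right wall. The walls then become invisible, and Theorem~\ref{thm:tropical} tells us exactly what the buffers cost.

\begin{proof}[Proof of Theorem~\ref{thm:walls}]
Both quantities being compared lie between $(j-i)^+$ and $\min\{j,n-i\}$. We may therefore assume that $2M\le n$ and consider only $M\le j\le n-M$.

Let $\widetilde w$ be the permutation of $(-N,n+N]$ that fixes $(M,n-M]$ pointwise and sends every other $k$ to $n+1-k$. Let $w\in\SSS_n$ be its restriction to $[n]$. Apply the full word to $\widetilde w$ and the subword to $w$, using the same moves. Call the results $\widetilde w'$ and $w'$.

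Let $\mathcal E$ be the event that, throughout the process on $[n]$, position $1$ holds an entry greater than $n-M$ and position $n$ holds an entry at most $M$. This event is certain if $q=0$. If $q>0$, use the threshold $n-M$. Initially, $\mathbf d_w(k)\le(1-q)q^{n-k}$ for all $k\in[n]$. The maps \eqref{eq:dual} are nonnegative and fix the vector $(q^{n-k})_k$. Hence $\EE\,\mathbf d(1)\le(1-q)q^{n-1}$ at all times. When position $1$ holds a small entry, we have $\mathbf d(1)=(1-q)q^{n-M-1}$, so this happens with probability at most $q^M$ at any given time. Position $n$ is symmetric. Thus $\PP(\mathcal E)\ge1-2Nq^M$.

On $\mathcal E$, induction shows that for each threshold $j\in[M,n-M]$, the two processes have small entries in the same positions of $[n]$. Indeed, letters at most $0$ only meet large entries, and letters at least $n$ only meet small entries. Therefore
\begin{equation}\label{eq:agree}
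H_{\widetilde w'}(i,j)=H_{w'}(i,j)+N\qquad(0\le i\le n).
\end{equation}

A direct count gives $H_{\widetilde w}(\gamma,j)=N+\min\{j,\,n-\gamma,\,(j-\gamma)^++M\}$ for $-N\le\gamma\le n+N$. Over this range of $\gamma$, we have
\[\min_\gamma H_{\widetilde u}(i,\gamma)=0,\qquad\min_\gamma\big(H_{\widetilde u}(i,\gamma)-\gamma\big)=-i,\qquad\min_\gamma\big((j-\gamma)^++H_{\widetilde u}(i,\gamma)\big)=H_{\widetilde u}(i,j).\]
By \eqref{eq:tropical}, it follows that
\[H_{\widetilde w\star\widetilde u}(i,j)=N+\min\{j,n-i,H_{\widetilde u}(i,j)+M\}.\]
In the same way, $H_{w\star u}(i,j)=\min\{j,n-i,H_u(i,j)+M\}$.

Theorem~\ref{thm:tropical} now couples $w'$ with $u$ so that $|H_{w'}-H_u|\le M$, except with probability $(n+1)^3q^M$. It also couples $\widetilde w'$ with $\widetilde u$ so that $|H_{\widetilde w'}-N-\min\{j,n-i,H_{\widetilde u}\}|\le M$, except with probability $(n+2N+1)^3q^M$. Glue the three couplings along $w'$ and $\widetilde w'$, and use \eqref{eq:agree}.
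\end{proof}

\section{Rectangles}\label{sec:rect}

Throughout this section, $p\in(0,1]$ is constant and $g=g_p$. We need estimates for $X$ that are uniform in $p$ and valid up to the boundary of $\cC_p$. For fixed $p$ and directions inside the cone, sharper tail bounds appear in \cite{DH}. We use the stationary measures from \cite{Agg18} and the exponential identity of Rains \cite{Rai} and Emrah, Janjigian, and Sepp\"al\"ainen \cite{EJS}, which Landon and Sosoe \cite{LS} adapted to the six-vertex model.

Define
\[\rho_1(\theta)=\frac{e^\theta}{1+e^\theta},\qquad\rho_2(\theta)=\frac{ze^\theta}{1+ze^\theta},\qquad\Phi_{(a,b)}(\theta)=b\rho_1(\theta)-a\rho_2(\theta).\]
Calculus shows that $g(a,b)=\sup_\theta\Phi_{(a,b)}(\theta)$ for $a,b\ge0$. In particular, $g$ is convex and homogeneous on the quadrant, and $g_0\le g\le b$ there. For $p<1$ and $(a,b)\in\cC_p$, the supremum is attained at the unique $\theta^*$ with
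\[\rho_1(\theta^*)=\frac{\sqrt b-\sqrt{za}}{(1-z)\sqrt b}.\]
For an interval $I$, let $\ell_I(\bv)$ be the average of $\Phi_\bv$ over $I$. This is a linear function of $\bv$.

\subsection{Stationary Boundary Data}
To give edges \emph{parameter} $\theta$ is to occupy them independently, with probability $\rho_1(\theta)$ if vertical and $\rho_2(\theta)$ if horizontal. If the west and south edges of a box have parameter $\theta$, then so do its north and east edges. This follows from the identity
\[\rho_1(1-\rho_2)(1-p)=\rho_2(1-\rho_1)(1-qp).\]
By induction, parameter $\theta$ on the southwest path of a skew shape produces parameter $\theta$ on its northeast path.

\begin{lemma}\label{lem:exp}
In a skew shape, give the edges of the southwest path parameter $\theta_1$ before a vertex $P$ and parameter $\theta_2$ after it. Let $\delta=\theta_2-\theta_1$ satisfy $0<|\delta|\le1$, and let $I$ be the interval between $\theta_1$ and $\theta_2$. If $J$ is an interval of at most $\delta^{-2}$ contents, then
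\[\EE\max_{i\in J}\exp\Big(\delta\big(\eta(Q_i)-\eta(P)-\ell_I(Q_i-P)\big)\Big)\le9.\]
\end{lemma}

\begin{proof}
Let $W$ be the number of occupied edges before $P$ on the southwest path, and let $N_i$ be the number before $Q_i$ on the northeast path. Then $\eta(Q_i)-\eta(P)=W-N_i$. Let $\bar W(\theta)$ and $\bar N_i(\theta)$ be their means when all edges have parameter $\theta$. Then $\Phi_{Q_i-P}=\bar W-\bar N_i$.

The factor $\exp(\delta W-\int_{\theta_1}^{\theta_2}\bar W)$ is the likelihood ratio that changes the parameter $\theta_1$ to $\theta_2$. So the expectation in question equals $\EE\max_{i\in J}\mathcal M_i$, computed with parameter $\theta_2$ on all edges, where
\[\mathcal M_i=\exp\Big(-\delta N_i+\int_{\theta_1}^{\theta_2}\bar N_i\Big).\]
By stationarity, $\mathcal M_i$ is a product of independent factors, one for each edge before $Q_i$. Each factor has mean $1$ and lies in $[e^{-|\delta|},e^{|\delta|}]$, so its second moment is at most $1+3\delta^2$. The factors before $\min J$ integrate to $1$. Doob's $L^2$ inequality bounds the contribution of the rest by $2(1+3\delta^2)^{\delta^{-2}/2}\le9$.
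\end{proof}

\begin{lemma}\label{lem:lower}
Let $I$ have length $\lambda\in(0,1]$, and let $J$ and $J'$ be intervals of at most $\lambda^{-2}$ contents. In any skew shape,
\[\PP\Big(\min_{j\in J,\,i\in J'}\big(X(P_j,Q_i)-\ell_I(Q_i-P_j)\big)\le-t/\lambda\Big)\le Ce^{-t},\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Write $I=[\theta,\theta+\lambda]$. Use Lemma~\ref{lem:exp} with $P=P_{\min J}$, $\theta_1=\theta+\lambda$, and $\theta_2=\theta$. It gives $\EE e^{\lambda Y}\le9$ for
\[Y=\max_{i\in J'}\big(\ell_I(Q_i-P)-\eta(Q_i)+\eta(P)\big).\]
Take the coupling of Corollary~\ref{cor:coupling}, and condition on $X$. On the event in the statement, choose a minimizing pair $(j,i)$. The increment $\eta(P_j)-\eta(P)$ involves at most $\lambda^{-2}$ edges and is independent of $X$. Its mean is within $1/(4\lambda)$ of $\ell_I(P_j-P)$, and its variance is at most $1/(4\lambda^2)$. With conditional probability at least $3/4$, it is therefore at most $\ell_I(P_j-P)+2/\lambda$. Since $\eta(Q_i)\le\eta(P_j)+X(P_j,Q_i)$, this forces $Y\ge(t-2)/\lambda$. Now apply Markov's inequality.
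\end{proof}

\subsection{A Two-Sided Estimate}
An event holds \emph{with overwhelming probability} if it fails with probability $O(m^{-k})$ for every $k$.

\begin{proposition}\label{prop:rect}
Uniformly for $p$ in a compact subset of $(0,1)$ and integers $0\le a,b\le m$, with overwhelming probability,
\[|X(a,b)-g(a,b)|\le C\big(1+g(a,b)-g_0(a,b)\big)^{1/3}\log^2m.\]
\end{proposition}

\begin{proof}
By \eqref{eq:reflect}, we may assume $b\le a$, so that $g_0(a,b)=0$. Write $O=(0,0)$, $Q=(a,b)$, $g=g(Q)$, and $M=\log^2m$. All random inequalities below hold with overwhelming probability.

\emph{Step 1: choice of scale.} Suppose first that $g\ge7^3C_1M$, where $C_1$ is a large constant. Then $Q\in\cC_p$. Put $\rho=\rho_1(\theta^*)$, so that $g=(1-z)b\rho^2$ and $\rho\le1/(1+\sqrt z)$. For $|\theta-\theta^*|\le1$, we have $\rho_1'\asymp\rho_2'\asymp\rho$. The ratio $R=\rho_1'/\rho_2'=z^{-1}(1+ze^\theta)^2(1+e^\theta)^{-2}$ satisfies $-R'\asymp\rho$ there. Hence
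\[\Phi_Q'(\theta)=b\rho_2'(\theta)\big(R(\theta)-R(\theta^*)\big)\asymp g\cdot(\theta^*-\theta).\]
Put $\lambda=(C_1M/g)^{1/3}\le1/7$ and $E=M/\lambda$, so that $g\lambda^2=C_1E$. Let $\theta_k=\theta^*+k\lambda$ and $\ell_k=\ell_{[\theta_k,\theta_{k+1}]}$ for $-7\le k\le6$. For a suitable fixed $C_1$, we have
\begin{equation}\label{eq:gaps}
\ell_k(Q)=g-O(E),\qquad\ell_{-2}(Q)>\ell_{-4}(Q)+4E,\qquad\ell_1(Q)>\ell_3(Q)+4E.
\end{equation}
Lemma~\ref{lem:lower} and a union bound give
\begin{equation}\label{eq:alllower}
X(Z,Z')\ge\ell_k(Z'-Z)-E\qquad\text{for all $k$ and all }O\le Z\le Z'\le Q.
\end{equation}
In particular, $X(O,Q)\ge g-O(E)$.

\emph{Step 2: a good starting point on the west side.} Give the west side parameter $\theta_{-4}$ and the south side parameter $\theta_{-3}$, and normalize so that $\eta(O)=0$. Lemma~\ref{lem:exp} gives $\eta(Q)\le\ell_{-4}(Q)+E$. Chernoff bounds with exponent $\lambda$ give
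\[\eta(0,r)\ge\rho_1(\theta_{-5})r-E,\qquad\eta(r,0)\ge-\rho_2(\theta_{-2})r-E\]
for all $r$. By Corollary~\ref{cor:coupling}, some $P$ on the southwest boundary satisfies
\begin{equation}\label{eq:exit}
\eta(P)+X(P,Q)\le\ell_{-4}(Q)+2E.
\end{equation}
If $P=(r,0)$, then \eqref{eq:alllower} with $k=-2$ shows that the left side is at least $\ell_{-2}(Q)-2E$. This contradicts \eqref{eq:gaps}, so $P=(0,r)$. Now \eqref{eq:alllower} with $k=-7$ gives $X(P,Q)\ge\ell_{-7}(Q)-\rho_1(\theta_{-6})r-E$. Together with \eqref{eq:exit}, this yields $(\rho_1(\theta_{-5})-\rho_1(\theta_{-6}))r=O(E)$. Using \eqref{eq:exit} once more, we conclude that
\begin{equation}\label{eq:west}
\lambda\rho r=O(E),\qquad X(P,Q)\le g-\rho_1(\theta^*)r+O(E).
\end{equation}

\emph{Step 3: a good endpoint on the north side.} Repeat Step 2 with parameter $\theta_3$ on the west side and $\theta_4$ on the south side. This time \eqref{eq:alllower} with $k=1$ excludes the west side. With $k=6$, it shows that the resulting point $(r',0)$ satisfies $\lambda\rho r'=O(E)$ and $X((r',0),Q)\le g+\rho_2(\theta^*)r'+O(E)$. By \eqref{eq:rotate}, there is likewise a point $Q'=(a-r',b)$ with
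\begin{equation}\label{eq:north}
\lambda\rho r'=O(E),\qquad X(O,Q')\le g+\rho_2(\theta^*)r'+O(E).
\end{equation}

\emph{Step 4: uncrossing.} By \eqref{eq:quad} and \eqref{eq:local},
\[X(O,Q)\le X(O,Q')+X(P,Q)-X(P,Q').\]
By \eqref{eq:alllower} with $k=0$, we have $X(P,Q')\ge g-\rho_1(\theta^*)r+\rho_2(\theta^*)r'-O(E)$. Combining this with \eqref{eq:west} and \eqref{eq:north} gives $X(O,Q)\le g+O(E)$. Since $E=O(g^{1/3}M^{2/3})$, this settles the case $g\ge7^3C_1M$.

\emph{Step 5: small $g$.} If $g<7^3C_1M$, it suffices to show that $X(a,b)=O(M)$. If also $g(a,a)<7^3C_1M$, then $X(a,b)\le a=O(M)$. Otherwise, let $b'\in(b,a]$ be least with $g(a,b')\ge7^3C_1M$. Then $g(a,b')=O(M)$, and the previous case gives $X(a,b)\le X(a,b')=O(M)$.
\end{proof}

\begin{corollary}\label{cor:uniform}
Fix $p_0,\epsilon>0$. Uniformly for $p\in[p_0,1]$, with overwhelming probability, we have $|X(P,Q)-g_p(Q-P)|\le\epsilon m$ for all lattice points $P,Q\in[0,m]^2$.
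\end{corollary}

\begin{proof}
We may assume $Q-P=(a,b)\ge(0,0)$. Put $\epsilon'=\epsilon/5$. If $z\ge\epsilon'^2$, use Proposition~\ref{prop:rect}. Otherwise, take $I=[\theta,\theta+1]$ with $e^\theta=1/\epsilon'$. Then $\ell_I(a,b)\ge b-4\epsilon'm$. By Lemma~\ref{lem:lower}, both $X(a,b)$ and $g_p(a,b)$ lie in $[b-5\epsilon'm,b]$.
\end{proof}

\section{Permutons from Arbitrary Shapes}\label{sec:general}

We now prove Theorem~\ref{thm:general}. Fix $(x,y)\in[0,1]^2$ and $\epsilon>0$. In this section, implied constants depend only on $L$.

\subsection{Approximating the Variational Problem}
Parametrize up-right paths by the sum of their coordinates. The paths with our given endpoints then form a compact set in the uniform topology. Let $\chi_k\colon\RR^2\to[0,1]$ be continuous functions with compact support in $\DD$ that increase to $\mathbf 1_\DD$. Define $\cost_k$ using the integrand
\[\chi_k(Z)g_{p(Z)}(\bv)+(1-\chi_k(Z))g_0(\bv).\]
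This integrand is continuous, and it is convex in $\bv$, so $\cost_k$ is lower semicontinuous. Also, $\cost_k$ increases to $\cost$. By compactness, there is an optimal path $\Gamma$ for $\cost$, and $\min\cost_k\to\mathsf h(x,y)$. Fix $k$ with $\min\cost_k\ge\mathsf h(x,y)-\epsilon$.

The set of times $U=\Gamma^{-1}(\DD)$ is open. Choose finitely many disjoint closed intervals $I_1,\dots,I_l\subseteq U$ that cover all of $U$ except a set of measure at most $\epsilon$. Let $K\subseteq\DD$ be a compact set containing the support of $\chi_k$ and the arcs $\Gamma(I_1),\dots,\Gamma(I_l)$.

\subsection{Good Blocks}
Let $m$ be a large constant, and let $n$ be much larger. Tile the plane by $m\times m$ \emph{blocks} with corners in $m\ZZ^2$. Choose $P\ge n(y-L,-L)$ and $Q\le n(x+L,L)$ in $m\ZZ^2$, each within distance $2m$ of its bound. The rectangle $[P,Q]$ contains $\sS_n$. Define $\eta$ from the identity permutation and the threshold $\ct(P)$. Then
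\[\eta(Q)=n\bH_{\pi_{u_n}}(x,y)+O(m),\]
and $\eta(Z)=g_0(Z-P)$ on the west and south sides of $[P,Q]$.

Call a block $B$ \emph{interior} if it meets $nK$. In that case, let $p_B$ be the value of $p$ at some point of $K\cap\frac1nB$. Below, $Z$ and $Z'$ are lattice points on the southwest and northeast boundaries of $B$, respectively. An interior block is \emph{good} if
\begin{equation}\label{eq:good}
\Big|\eta(Z')-\min_{Z\le Z'}\big(\eta(Z)+g_{p_B}(Z'-Z)\big)\Big|\le\epsilon m\qquad\text{for all }Z'.
\end{equation}
Any other block is \emph{good} if $\eta(Z')\ge\eta(Z)-\epsilon m$ whenever $\ct(Z)=\ct(Z')$.

\begin{lemma}\label{lem:good}
Let $\delta>0$. If $m$ is large, and then $n$ is large, each block is good with probability at least $1-\delta$, conditionally on the moves in all earlier blocks of a linear extension.
\end{lemma}

\begin{proof}
The conditioning determines $\eta$ on the southwest boundary of $B$. Let $v$ be the product of $B\cap\sS_n$. By Corollary~\ref{cor:coupling}, except with probability $(2m+1)^2q^{\epsilon m/2}$, every $\eta(Z')$ is within $\epsilon m/2$ of
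\[\min_Z\big(\eta(Z)+H_v(\ct(Z'),\ct(Z))\big).\]
Since $H_v\ge H_{\mathrm{id}}$, this minimum is at least the value of $\eta$ at the point $Z$ of the same content as $Z'$. This handles blocks that are not interior.

If $B$ is interior and $n$ is large, then $B\subseteq\sS_n$, and all probabilities in $B$ are $p_B+o(1)$. As $m$ is fixed, the law of $v$ is within $o(1)$ in total variation of the law with constant parameter $p_B$. We have $p_B\ge\min_Kp>0$. So Corollary~\ref{cor:uniform} allows us to replace $H_v$ by $g_{p_B}(Z'-Z)$ with error $\epsilon m/2$. Finally, a point $Z\not\le Z'$ does no better in the minimum than the boundary point due west or due south of $Z'$.
\end{proof}

A chain of blocks in $[P,Q]$ has at most $N=\lceil5Ln/m\rceil$ members, and there are at most $2^N$ maximal chains. By Lemma~\ref{lem:good}, a given chain contains at least $\epsilon N$ bad blocks with probability at most $2^N\delta^{\epsilon N}$. Choose $\delta$ so that $4\delta^\epsilon\le e^{-1}$. With probability at least $1-e^{-N}$, every chain then contains fewer than $\epsilon N$ bad blocks. We work on this event.

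\subsection{The Lower Bound}
We trace a polygonal path backward from $Q$. Suppose the current point $Z'$ is not on the west or south side of $[P,Q]$. It lies on the northeast boundary of a unique block $B$ that does not contain it in its west or south side. If $B$ is good and interior, step to a minimizer $Z$ in \eqref{eq:good}. Otherwise, step to the point $Z$ on the southwest boundary of $B$ with the same content as $Z'$.

In a good block, $\eta(Z')-\eta(Z)$ is at least $n$ times the value of $\cost_k$ on the scaled segment, minus $2\epsilon m$. For interior blocks, this uses the uniform continuity of $p$ near $K$. For the others, $\chi_k$ vanishes on the segment, so the segment has cost $0$. In a bad block, the same bound holds with $2m$ in place of $2\epsilon m$.

The blocks used form a chain. On reaching the west or south side of $[P,Q]$, go straight to $P$; the cost of this segment matches the change in $\eta$ exactly. Extend both ends of the path by length $O(m)$ to reach the prescribed endpoints. Summing, we obtain
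\[\eta(Q)\ge n\min\cost_k-O(\epsilon mN)-O(m)\ge n\,\mathsf h(x,y)-O(\epsilon n).\]

\subsection{The Upper Bound}
Cut each box along its southwest--northeast diagonal, and extend $\eta$ linearly to the triangles. On each triangle, the gradient is $(-e_2,e_1)$ with $e_1,e_2\in\{0,1\}$. If the box is not in $\sS_n$, then $e_1=e_2$. When $t\notin U$, no box containing $n\Gamma(t)$ belongs to $\sS_n$. So for almost every $t$,
\[\frac1n\frac{d}{dt}\eta(n\Gamma(t))\le\begin{cases}g_0(\Gamma'(t))&\text{if }t\notin U;\\ 1&\text{if }t\in U.\end{cases}\]
Thus the total increase of $\eta(n\Gamma(t))$ outside $I_1\cup\dots\cup I_l$ is at most $n$ times the cost of that part of $\Gamma$, plus $\epsilon n$.

During the intervals $I_1,\dots,I_l$, the path $n\Gamma$ crosses a chain of interior blocks. Suppose it crosses a good block from $Z$ to $Z'$. After rounding to lattice points, \eqref{eq:good} gives
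\[\eta(Z')-\eta(Z)\le g_{p_B}(Z'-Z)+\epsilon m+O(1).\]
Since $g_{p_B}$ is convex and homogeneous and $p$ is uniformly continuous near $K$, this is at most $n$ times the cost of the corresponding arc of $\Gamma$, plus $2\epsilon m$. Each bad block, and each of the at most $2l$ partially crossed blocks, contributes at most $m$. The values of $\eta$ at the two ends of $n\Gamma$ are $O(m)$ and $\eta(Q)+O(m)$. Summing gives
\[\eta(Q)\le n\,\mathsf h(x,y)+O(\epsilon n).\]

We have proved the exponential bound at each point $(x,y)$. It follows that $\mathsf h$ is a limit of height functions, so it is the height function of a permuton. The uniform bound follows by applying the pointwise bound on a finite grid and using the Lipschitz property. The Borel--Cantelli lemma gives almost sure convergence. The last statement of Theorem~\ref{thm:general} follows from Theorem~\ref{thm:tropical}, since the right side of \eqref{eq:tropical} is continuous under uniform convergence. \qed

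\section{Fluctuations}\label{sec:fluct}

\subsection{Order-Convex Shapes}
Consider the order-convex shape $\sS_n$ of Theorem~\ref{thm:Airy}. Extend its southwest path north from $P_0$ and east from $P_n$. Extend its northeast path west from $Q_0$ and south from $Q_n$. The extended paths meet, and they bound a skew shape with $O(n^2)$ boxes. The boxes of this skew shape with contents in $[n-1]$ are exactly those of $\sS_n$.

Condition on the kept letters, and apply Theorem~\ref{thm:walls} with $M$ a large multiple of $\log n$. By \eqref{eq:local}, we obtain a coupling in which, with probability at least $1-n^{-3}$,
\begin{equation}\label{eq:reduce}
H_{u_n}(i,j)=\min\{j,\,n-i,\,X(P_j,Q_i)\}+O(\log n)\qquad\text{for all }0\le i,j\le n.
\end{equation}
Theorem~\ref{thm:Airy}(a) follows from Proposition~\ref{prop:rect} if $p<1$. If $p=1$, it follows from $X(a,b)=b=g_1(a,b)$.

For part (b), write $g=g_p$. We use the Airy sheet theorem for the colored stochastic six-vertex model, which reads as follows in our notation.

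\begin{theorem}[{\cite[Section~2]{ACH}}]\label{thm:ACH}
Fix $q\in[0,1)$, $z\in(0,1)$, and $\alpha\in(z,1/z)$. Let $\sigma$ and $\kappa$ be given by \eqref{eq:constants} at $(1,\alpha)$. As $T\to\infty$, the function
\[(s,t)\mapsto\frac{Tg(1,\alpha)+\partial_bg(1,\alpha)\,\kappa(t-s)T^{2/3}-X\big((0,\kappa sT^{2/3}),(T,\alpha T+\kappa tT^{2/3})\big)}{\sigma T^{1/3}},\]
interpolated from its lattice values, converges in distribution to $\cS$ uniformly on compact sets.
\end{theorem}

The model in \cite{ACH} has crossing probabilities $(1-z)/(1-qz)=p$ and $qp$, and its colors are our entries in reverse order. Its height function counts the small entries that exit above the endpoint, so it equals a deterministic quantity minus $X$.

A computation of the Hessian of $g$ shows that for $(a,b)\in\cC_p$ and $|\bv|=O(n^{2/3})$,
\begin{equation}\label{eq:Taylor}
g(n(a,b)+\bv)=ng(a,b)+\nabla g(a,b)\cdot\bv+\sigma\,\xi(\bv)^2/n+O(1).
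\end{equation}
By homogeneity, Theorem~\ref{thm:ACH} therefore says the following. Let $P$ and $Q$ range over two vertical lines at distance $an+O(n^{2/3})$. Then $(g(Q-P)-X(P,Q))/(\sigma n^{1/3})$, as a function of the transversal coordinates $n^{-2/3}\xi$ of $P$ and $Q$, converges to $\cA$.

\begin{proof}[Proof of Theorem~\ref{thm:Airy}(b)]
The sequences $\sfs_j$ and $\sft_i$ are decreasing, with gaps of order $n^{-2/3}$. Define
\[\cA_n(\sfs_j,\sft_i)=\frac{G_n(i,j)-X(P_j,Q_i)}{\sigma n^{1/3}}.\]
Interpolate bilinearly, and extend continuously to $\RR^2$. By \eqref{eq:reduce}, it suffices to prove that $\cA_n$ converges to $\cA$ on $[-R,R]^2$ for each $R$. We use a sandwich argument of the kind used to prove slow decorrelation \cite{CFP}.

Only the points $P_j$ and $Q_i$ with $|\sfs_j|,|\sft_i|\le R+1$ matter. They form two path segments, which lie within $Kn^{2/3}$ of $nC_\varphi(y)$ and $nC_\psi(x)$ for some constant $K$. By \eqref{eq:local}, we may replace the rest of each path by vertical rays. Call the new paths $\Lambda$ and $\Lambda'$. Draw vertical lattice lines $L_1$ and $L_2$ at distance about $(K+1)n^{2/3}$ to the left and right of $nC_\varphi(y)$. Draw $L_3$ and $L_4$ in the same way around $nC_\psi(x)$.

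The paths $L_1,\Lambda,L_2,L_3,\Lambda',L_4$ cut a tall rectangle into five skew shapes. Let $v_1,\dots,v_5$ be independent products of these shapes, and put
\[v=v_2\star_qv_3\star_qv_4,\qquad v'=v_1\star_qv\star_qv_5.\]
Then $v$ has the law of the product between $\Lambda$ and $\Lambda'$, and $v'$ has the law of the product between $L_1$ and $L_4$. Abbreviate $H_w(\ct(Q),\ct(P))$ to $w[P,Q]$.

Project $P=P_j$ in the direction $(a,b)$ onto $L_1$ and $L_2$, and round to lattice points $P^-$ and $P^+$. Project $Q=Q_i$ onto $L_3$ and $L_4$ to get $Q^-$ and $Q^+$. Proposition~\ref{prop:local} gives
\begin{align*}
v[P,Q]&\le v_2[P,P^+]+v_3[P^+,Q^-]+v_4[Q^-,Q],\\
v'[P^-,Q^+]&\le v_1[P^-,P]+v[P,Q]+v_5[Q,Q^+].
\end{align*}
The terms involving $v_1,v_2,v_4,v_5$ come from rectangles of side $O(n^{2/3})$. By Proposition~\ref{prop:rect}, with probability tending to $1$, all of them are within $n^{1/4}$ of the corresponding values of $g$. The displacements in these terms are parallel to $(a,b)$ up to $O(1)$. So by \eqref{eq:Taylor}, the values of $g$ are additive in both inequalities up to $O(1)$.

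Let $\cA_n^-$, $\cA_n^0$, and $\cA_n^+$ be the functions obtained from $v_3[P^+,Q^-]$, $v[P,Q]$, and $v'[P^-,Q^+]$ by normalizing as in the definition of $\cA_n$. On $[-R,R]^2$, the function $\cA_n^0$ has the law of $\cA_n$. We have shown that with probability tending to $1$,
\[\cA_n^--o(1)\le\cA^0_n\le\cA_n^++o(1)\qquad\text{on }[-R,R]^2.\]
By Theorem~\ref{thm:ACH}, both $\cA_n^-$ and $\cA_n^+$ converge in distribution to $\cA$. Any joint subsequential limit consists of two ordered continuous functions with the same law, so they are equal almost surely. Hence $\cA_n^0$ converges to $\cA$ as well.
\end{proof}

\subsection{Stripes}
\begin{proof}[Proof of Corollary~\ref{cor:stripes}]
On bounded sets of coordinates $(\sfs_j,\sft_i)$, the minimum in Theorem~\ref{thm:Airy}(b) is attained by its third entry with probability tending to $1$. By \eqref{eq:Taylor}, the function $H_{u_n}(i,j)$ then equals
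\[-\sigma n^{1/3}\big(\cA_n(\sfs_j,\sft_i)-(\sfs_j-\sft_i)^2\big)+O(\log n)\]
plus a function of $i$ and a function of $j$. By \eqref{eq:quad}, the $\nu_n$-mass of a rectangle is the mixed difference of $\cA_n(s,t)-(s-t)^2$ up to $o(1)$, uniformly over rectangles in a bounded set. This proves that $\nu_n\to\nu$.

Basu, Ganguly, and Hammond \cite{BGH} proved that $t\mapsto\cS(1,t)-\cS(-1,t)$ is almost surely locally constant off a closed set of Hausdorff dimension $1/2$. This set supports $\nu([-1,1]\times\cdot\,)$. Its intersection with $[-R,R]$ is compact and null, so it is covered by finitely many open intervals of total length at most any given $\epsilon'>0$. For some $K$, at most $K$ intervals suffice with probability at least $1-\epsilon/2$.

Couple so that $\nu_n\to\nu$ almost surely. The part of $[-1,1]\times[-R,R]$ not lying over these intervals is compact and $\nu$-null, so its $\nu_n$-mass tends to $0$. Since consecutive $\sft_i$ are separated by order $n^{-2/3}$, a small enough $\epsilon'$ gives the claim. The statement for values follows because $\cS(t,s)$ has the same law as $\cS(s,t)$ \cite{DOV}.
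\end{proof}

\subsection{Unions of Order-Convex Shapes}
\begin{proof}[Proof of Theorem~\ref{thm:union}]
Write $X_k(i,j)=X(P_j,Q_i)$ for the $k$th shape, using independent copies of $X$ for different $k$. Let $\widehat X_k(i,j)=\min\{j,n-i,X_k(i,j)\}$. Apply Theorem~\ref{thm:tropical} $r-1$ times and \eqref{eq:reduce} $r$ times. With probability $1-O(n^{-3})$, we get
\[H_{u_n}(i,j)=\min_{i_1,\dots,i_{r-1}}\sum_{k=1}^r\widehat X_k(i_k,i_{k-1})+O(\log n),\]
where $i_0=j$, $i_r=i$, and $0\le i_k\le n$.

Each term is at least $(i_{k-1}-i_k)^+$. So if some term equals $i_{k-1}$, the sum is at least $j$, and if some term equals $n-i_k$, the sum is at least $n-i$. Conversely, taking all intermediate indices equal to $0$, or all equal to $n$, shows that the minimum is at most $\min\{j,n-i\}$. Therefore
\[H_{u_n}(i,j)=\min\Big\{j,\ n-i,\ \min_{i_1,\dots,i_{r-1}}\sum_kX_k(i_k,i_{k-1})\Big\}+O(\log n).\]
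Part (a) now follows from Proposition~\ref{prop:rect}.

For (b), the inequality $g\ge g_0$ and the hypothesis $F(\gamma^*)<\min\{y,1-x\}$ imply that $\gamma_0^*,\dots,\gamma_r^*\in(0,1)$. Write $\gamma_k=i_k/n$, and put
\[Y_k(\gamma)=n^{-1/3}\big(ng(\bv_k(\gamma))-X_k(i_k,i_{k-1})\big).\]
With probability tending to $1$, the normalized height in (b) is within $o(1)$ of
\begin{equation}\label{eq:objective}
\min_\gamma\Big\{n^{2/3}\big(F(\gamma)-F(\gamma^*)\big)-\sum_kY_k(\gamma)\Big\}.
\end{equation}
We show that this minimum localizes. Put $\varrho=n^{1/3}|\gamma-\gamma^*|$, so that the first term is at least $c\varrho^2$. Proposition~\ref{prop:rect} gives $Y_k=O(\log^2n)$ for all $\gamma$, so we may restrict to $\varrho\le\log^2n$.

Suppose $k\notin\mathcal K$. The function $g-g_0$ is Lipschitz and vanishes off $\cC_p$, so it is $O(n^{2/3}\log^2n)$ at the displacements $n\bv_k(\gamma)$. Proposition~\ref{prop:rect} then gives $Y_k=o(1)$ uniformly.

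Suppose $k\in\mathcal K$. Divide the indices into cubes of side $\lfloor n^{2/3}\rfloor$. On one cube, the maximizers $\theta^*$ of the displacements $n\bv_k(\gamma)$ vary by $O(n^{-1/3})$. Let $I$ be an interval of length $n^{-1/3}$ containing one of them. Since $\Phi''=O(n)$, we have $g-\ell_I=O(n^{1/3})$ at all these displacements. Lemma~\ref{lem:lower} shows that the maximum of $Y_k$ on the cube exceeds $t$ with probability $O(e^{-t})$.

Take $t$ to be a small multiple of $\varrho^2$, and sum over the cubes. We find that the expression in \eqref{eq:objective} exceeds $cR^2/2$ throughout $\{\varrho\ge R\}$, with probability tending to $1$ as $n\to\infty$ and then $R\to\infty$. At the grid point nearest $\gamma^*$, the expression is tight by the proof of Theorem~\ref{thm:Airy}(b). So the minimum is attained in $\{\varrho\le R\}$ with probability tending to $1$ in the same sense. The same is true of $V_n$, because $\cA(s,t)=O(\log^2(2+|s|+|t|))$ almost surely \cite[Corollary~10.7]{DOV}.

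Finally, the proof of Theorem~\ref{thm:Airy}(b) and Skorokhod's theorem give a coupling in which, for every $k\in\mathcal K$,
\[Y_k(\gamma)-\sigma_k\,\cA^{(k)}\big(n^{1/3}\alpha_k(\gamma),n^{1/3}\beta_k(\gamma)\big)\to0\]
uniformly on $\{\varrho\le R\}$. This proves the first assertion of (b). The second follows by substituting $\gamma=\gamma^*+n^{-1/3}h$ and using Taylor's theorem on the same set.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

\subsection{Fluctuations in General Regions}
Our fluctuation results do not reach the full generality of Theorem~\ref{thm:general}. They require constant $p$ and finitely many order-convex pieces, and Theorem~\ref{thm:union}(b) requires a unique minimizer with quadratic growth. We have not determined the limit law when there are several optimal paths or when $p$ varies. We also do not know which exponents can occur when an optimal path crosses $\partial\DD$ infinitely often.

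\subsection{Discontinuous Probabilities}
Theorem~\ref{thm:general} allows $p$ to jump to $0$ across an arbitrary closed set, but it does not allow a jump between two positive values. For $q>0$, we do not know whether the microscopic form of such an interface can affect the limit.

\subsection{Local Limits}
Corollary~\ref{cor:stripes} describes the plot of $u_n$ at scale $n^{2/3}$. The local limit at the scale of individual entries, also raised in \cite{Def}, is not addressed here.

\end{document}
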